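\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fac}[Thm]{Fact}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Ques}[Thm]{Question}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Log canonical thresholds of linear sections]
{Log canonical thresholds of linear sections and volumes of valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
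We answer negatively, in every dimension $n\ge 3$, the question whether the log
canonical threshold of an ideal drops by at least the ratio $e_{n-1}/e_n$ of
mixed multiplicities on a general hyperplane. The inequality fails by an
arbitrarily large factor. We also find the sharp inequality that replaces it, in
any codimension: the multiplicity of the section has to be replaced by volumes
of valuations. As an application, the largest polar quotient in Teissier's
inequality cannot be replaced by the mean one.
\end{abstract}

\maketitle

\section{Introduction}

The log canonical threshold of an ideal does not increase under restriction to a
smooth subvariety. It is natural to ask how large the drop must be in terms of
multiplicities. This paper determines the optimal answer and gives some
applications.

We work over $\mathbb{C}$. An ideal on $\bA^n$ is called \emph{primary} if its
zero locus is the origin. For a primary ideal $\fa$ and $1\le j\le n$, let
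$c_j(\fa)$ and $e_j(\fa)$ be the log canonical threshold and the
Hilbert--Samuel multiplicity of the restriction of $\fa$ to a general linear
subspace of dimension $j$. We put $e_0=1$. Thus $c_n=\lct(\fa)$, $e_n=e(\fa)$,
$c_1=1/e_1$, and the $e_j$ are the mixed multiplicities of $\fa$ and the maximal
ideal. De Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM04} proved that
$c_n^ne_n\ge n^n$, and this was refined as follows.

\begin{Fac}[Demailly--Pham \cite{DP14}]\label{fact:DP}
Every primary ideal on $\bA^n$ satisfies
\[
c_n\ge \frac{e_0}{e_1}+\frac{e_1}{e_2}+\cdots+\frac{e_{n-1}}{e_n}.
\]
\end{Fac}

\noindent
See \cite{Bai26} for recent work on the case of equality. A lower bound for a
single drop is also known.

\begin{Fac}[Pham \cite{Pha18}]\label{fact:Pham}
Every primary ideal on $\bA^n$, $n\ge 2$, satisfies
\[
c_n-c_{n-1}\ge \frac{(n-1)^{n-1}}{c_{n-1}^{\,n-1}\,e_n}.
\]
\end{Fac}

Both facts would follow from an affirmative answer to the next question. As far
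as we know it is due to Pham (cf.\ \cite{Pha18}), in the wider setting of
plurisubharmonic functions.

\begin{Ques}\label{ques}
Does every primary ideal on $\bA^n$ satisfy
\begin{equation}\label{eq:ques}
c_n-c_{n-1}\ge \frac{e_{n-1}}{e_n}\ ?
\end{equation}
\end{Ques}

\noindent
For $n=2$ this is Fact \ref{fact:DP}. More generally, write $n=d+r$ with
$d,r\ge1$. One may ask whether
\begin{equation}\label{eq:split}
c_n-c_d\ge \sum_{j=d+1}^{n}\frac{e_{j-1}}{e_j},
\end{equation}
which holds for $d=1$, again by Fact \ref{fact:DP}. By the inequality of
arithmetic and geometric means, (\ref{eq:split}) implies that
\[
\rho_d(\fa):=\Big(\frac{c_n-c_d}{r}\Big)^{r}\,\frac{e_n}{e_d}
\]
is at least $1$. Our first result is that nothing of this kind holds for
$d\ge2$.

\begin{Thm}\label{Thm:negative}
If $2\le d<n$, then the infimum of $\rho_d(\fa)$ over the primary monomial
ideals $\fa$ on $\bA^n$ is $0$. In particular, for $n\ge 3$ the inequality
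$(\ref{eq:ques})$ is false, even after its right hand side is multiplied by a
positive constant depending on $n$.
\end{Thm}

\noindent
If $g_1,\dots,g_l$ generate $\fa$, the function $\frac12\log\sum|g_i|^2$ has the
same invariants as $\fa$. So the plurisubharmonic version fails as well.

\begin{Ex}\label{ex:small}
Let $\fa=(x^2,xy,y^3,y^2z,z^4)$ on $\bA^3$. Its restriction to any plane
$z=sx+ty$ is $(x^2,xy,y^3)$, so $c_2=1$ and $e_2=5$. The weights $(2,2,1)$ show
that $c_3\le 5/4$. The compact facets of the Newton polyhedron are the three
triangles spanned by
\[
\{x^2,xy,z^4\},\qquad \{xy,y^2z,z^4\},\qquad \{xy,y^3,y^2z\},
\]
with inner normals $(2,2,1)$, $(5,3,2)$ and $(2,1,1)$. Their determinants are
$8$, $8$ and $3$, so $e_3=19$. Hence $c_3-c_2\le 1/4<5/19=e_2/e_3$.
\end{Ex}

Our main result says what is true instead. Take coordinates
$y_1,\dots,y_d$, $x_1,\dots,x_r$ on $\bA^n$ and let
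$Z=\{x_1=\dots=x_r=0\}\cong\bA^d$. For a primary ideal $\fb$ on $Z$, let
$\cV(\fb)$ be the set of divisorial valuations $v$ on $Z$ with $v(\fb)\ge1$.
Denote by $A(v)$ the log discrepancy and by $\vol(v)$ the volume of $v$. For a
real number $c$, define
\[
E_\fb(c):=\inf\bigg\{\frac{r^r\,\vol(v)}{(c-A(v))^r}\ \bigg|\
v\in\cV(\fb),\ A(v)<c\bigg\},
\]
where the infimum of the empty set is $+\infty$.

\begin{Thm}\label{Thm:main}
Let $\fb$ be a primary ideal on $Z$.

$(\mathrm{i})$ Every primary ideal $\fa$ on $\bA^n$ with $\fa|_Z=\fb$ satisfies
\[
e(\fa)\ge E_\fb(\lct(\fa)).
\]

$(\mathrm{ii})$ This bound is optimal for every $\fb$ and every $c>\lct(\fb)$, in
the sense that
\[
E_\fb(c)=\inf\Big\{\frac{e(\fa)}{k^n}\ \Big|\ k\ge1,\ \fa\text{ primary},\
\fa|_Z=\fb^k,\ k\cdot\lct(\fa)\le c\Big\}.
\]
\end{Thm}

Here $Z$ is not assumed to be general with respect to $\fa$. When the drop is
small, generality makes no difference, and the optimal constant is a single
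number attached to $\fb$. Put
\[
\kappa(\fb):=\frac{1}{e(\fb)}\,
\inf\{\vol(v)\mid v\in\cV(\fb),\ A(v)=\lct(\fb)\}.
\]
The infimum runs over the divisorial valuations that compute $\lct(\fb)$,
normalized by $v(\fb)=1$. A linear subspace of the form $\{x=\ell(y)\}$ will be
called a \emph{graph}, and we identify it with $Z$ by the projection. A general
linear subspace of dimension $d$ is a graph.

\begin{Thm}\label{Thm:limit}
Let $\fb$ be a primary ideal on $Z$. Let $\fa_i$ be primary ideals on $\bA^n$
such that $\fa_i|_Z=\fb^{k_i}$ and $k_i\cdot\lct(\fa_i)\to\lct(\fb)$. Then
\begin{equation}\label{eq:limit}
\liminf_{i\to\infty}\
\Big(\frac{\lct(\fa_i)-\lct(\fa_i|_Z)}{r}\Big)^r\,\frac{e(\fa_i)}{e(\fa_i|_Z)}
\ \ge\ \kappa(\fb).
\end{equation}
Moreover, there is such a sequence for which $\fa_i$ restricts to $\fb^{k_i}$ on
every graph and $\rho_d(\fa_i)\to\kappa(\fb)$.
\end{Thm}

Thus every $\fb$ with $\kappa(\fb)<1$ yields counterexamples. The remaining
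ideals are very special.

\begin{Cor}\label{cor:criterion}
We have $0<\kappa(\fb)\le1$. Equality holds if and only if $\fb$ has exactly one
Rees valuation and, up to scaling, this is the only divisorial valuation
computing $\lct(\fb)$.
\end{Cor}

In dimension three this gives a complete answer, section by section. We call
$\fb$ \emph{diagonal} if it has the same integral closure as
$(y_1^{p_1},\dots,y_d^{p_d})$ for some positive integers $p_j$ and some local
coordinates $y_j$.

\begin{Cor}\label{cor:three}
Let $\fb$ be a primary ideal on $\bA^2$. The inequality $(\ref{eq:ques})$ holds
for all primary ideals on $\bA^3$ whose general plane section is isomorphic to a
power of $\fb$ if and only if $\fb$ is diagonal.
\end{Cor}

\begin{Ex}\label{ex:family}
Let $d\ge2$ and $L\ge 2$, and consider
\[
\fb_L=(y_1^2,\ y_1y_2,\ y_2^L,\ y_3^2,\dots,y_d^2).
\]
It contains $(y_1y_2,y_3^2,\dots,y_d^2)$, whose log canonical threshold is $d/2$.
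The valuation $v=\frac12\ord_0$ has $v(\fb_L)=1$, $A(v)=d/2$ and $\vol(v)=2^d$.
So $\lct(\fb_L)=d/2$, and $v$ computes it. The multiplicity of $\fb_L$ is at
least its colength, hence at least $L$. Therefore $\kappa(\fb_L)\le 2^d/L$.

Since $2^d=d^d/\lct(\fb_L)^d$, Theorem \ref{Thm:limit} with $r=1$ also shows that
Fact \ref{fact:Pham} is asymptotically sharp for each $\fb_L$, however large $L$
is.
\end{Ex}

Question \ref{ques} has a counterpart for hypersurfaces. Let $f$ have an isolated
singularity at the origin of $\bA^n$. Let $\widetilde\alpha(f)$ be its minimal
exponent, $\mu^{(j)}$ the Milnor number of a general $j$-dimensional linear
section, and $\theta$ the largest polar quotient. Teissier conjectured that
\[
\widetilde\alpha(f)-\widetilde\alpha(f|_H)\ge\frac{1}{1+\theta}
\]
for a general hyperplane $H$. This was proved by Dirks and Musta\c{t}\u{a}
\cite{DM23}, after the work of Elduque and Musta\c{t}\u{a} \cite{EM21} on log
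canonical thresholds. The ratio $\mu^{(n)}/\mu^{(n-1)}$ is a weighted mean of
the polar quotients, and one might hope to use it in place of $\theta$.

\begin{Cor}\label{cor:Teissier}
For every $n\ge3$ and $\varepsilon>0$ there is a polynomial $f$ with an isolated
singularity at the origin of $\bA^n$ such that, for a general hyperplane $H$,
\[
\widetilde\alpha(f)-\widetilde\alpha(f|_H)<
\frac{\varepsilon}{1+\mu^{(n)}/\mu^{(n-1)}}.
\]
\end{Cor}

\begin{Rem}
We note two limits of these results. If $\fa$ is required to restrict to $\fb^k$
on all graphs, then for fixed $c$ we determine the infimum in Theorem
\ref{Thm:main} (ii) only up to an additive constant depending on $\fb$ and $r$;
see Proposition \ref{prop:construction}. Also, for $n\ge4$ and $\kappa(\fb)=1$ we
obtain (\ref{eq:ques}) only in the asymptotic form (\ref{eq:limit}).
\end{Rem}

The proofs have three ingredients. The first is a degeneration of the powers of
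$\fa$ to ideals that are homogeneous in the normal directions to $Z$. It is a
partial version of the monomial degeneration in \cite{dFEM04}; the passage from
multiplicities to volumes of valuations follows Liu \cite{Liu18}, and a
degeneration along a divisor was used for local volumes in \cite{LZ21}. The
second is a construction in which the part of $e(\fb)$ not seen by a given
valuation is confined to a thin layer around $Z$. The third is a semicontinuity
property of volumes. It rests on the uniform approximation of \cite{ELS03}, used
in the manner of Blum \cite{Blu18}.

Section \ref{sec:prelim} collects definitions and standard facts. Section
\ref{sec:lower} contains the degeneration. Section \ref{sec:sharp} contains the
construction and the semicontinuity. The theorems and corollaries are deduced in
Section \ref{sec:proofs}.

\section{Preliminary}\label{sec:prelim}

In this section the ambient space is $\bA^N$, with coordinate ring $\cO$, and
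$\fm$ is the ideal of the origin. We write $\ell(\fa)=\dim_{\mathbb{C}}\cO/\fa$,
so that $e(\fa)=\lim_m N!\,\ell(\fa^m)/m^N$.

\subsection{Valuations and log canonical thresholds}
We refer to \cite{JM12} and \cite[Chapter 9]{Laz04}. A \emph{divisorial
valuation} is a valuation $v=a\cdot\ord_F$, where $a>0$ is real and $F$ is a
prime divisor on a smooth birational model $Y$ of $\bA^N$. Its log discrepancy is
$A(v)=a(1+\ord_FK_{Y/\bA^N})$. The function $A$ extends linearly to the
valuations that are monomial with respect to a simple normal crossing divisor on
such a model. For a primary ideal $\fa$ we have
\begin{equation}\label{eq:lct}
\lct(\fa)=\min_{v(\fa)>0}\frac{A(v)}{v(\fa)},
\end{equation}
where $v$ runs over these valuations. The minimum is attained by a divisor on any
log resolution of $\fa$. Note that $v(\fa)>0$ if and only if $v$ is centered at
the origin.

We use two properties of families of primary ideals over a base of finite type
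(cf.\ \cite[Section 9.5.D]{Laz04}). The log canonical threshold is lower
semicontinuous in the Zariski topology. It also takes only finitely many values,
by generic log resolution and Noetherian induction.

\subsection{Multiplicities and volumes}
A sequence of primary ideals $\fa_k$ is \emph{graded} if
$\fa_k\fa_l\subset\fa_{k+l}$. In that case
\begin{equation}\label{eq:volmult}
\lim_{k\to\infty}\frac{e(\fa_k)}{k^N}=\lim_{k\to\infty}\frac{N!\,\ell(\fa_k)}{k^N},
\end{equation}
and both limits exist \cite[Theorem 3.8]{LM09}. For a valuation $v$ centered at
the origin, put $\fa_\lambda(v)=\{g\in\cO\mid v(g)\ge\lambda\}$. The
\emph{volume} $\vol(v)$ is the limit (\ref{eq:volmult}) for the sequence
$\fa_k(v)$. If $v(\fa)\ge\lambda>0$, then $\fa^k\subset\fa_{k\lambda}(v)$ for all
$k$, so
\begin{equation}\label{eq:multvol}
e(\fa)\ge\lambda^N\vol(v).
\end{equation}

We also need two classical theorems (see \cite[Chapter 11]{SH06} for the second).
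Lech's inequality \cite{Lec60} says that
\begin{equation}\label{eq:Lech}
e(\fa)\le N!\,\ell(\fa).
\end{equation}
Rees's theorem says that primary ideals $\fa\subset\fa'$ with $e(\fa)=e(\fa')$
have the same integral closure.

An estimate opposite to (\ref{eq:multvol}) comes from \cite{ELS03}. We include
the short argument, since we need the explicit constant.

\begin{Lem}[{cf.\ \cite{ELS03}, \cite{Blu18}}]\label{Lem:ELS}
Let $v$ be a divisorial valuation centered at the origin. For every integer
$m\ge1$,
\[
\vol(v)\ge\frac{e(\fa_m(v))}{(m+\lceil A(v)\rceil)^N}.
\]
\end{Lem}

\begin{proof}
Let $p=m+\lceil A(v)\rceil$, and let $\mathcal{J}_q$ be the asymptotic multiplier
ideal of exponent $q$ of the sequence $\fa_\bullet(v)$. By the definition of
multiplier ideals, $v(\mathcal{J}_p)>p-A(v)\ge m$. The subadditivity theorem
\cite[Section 11.2]{Laz04} then gives
\[
\fa_{kp}(v)\subset\mathcal{J}_{kp}\subset\mathcal{J}_p^{\,k}\subset\fa_m(v)^k
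\]
for all $k\ge1$. Compare colengths and let $k\to\infty$.
\end{proof}

\subsection{Valuations on a product}
We return to $\bA^n=Z\times\bA^r$. Let $v$ be a divisorial valuation on $Z$
centered at the origin, and let $t=(t_1,\dots,t_r)$ have positive entries. Define
a valuation on $\bA^n$ by
\[
v_t\Big(\sum_\alpha g_\alpha(y)x^\alpha\Big)
=\min_\alpha\big(v(g_\alpha)+t\cdot\alpha\big).
\]

\begin{Lem}\label{Lem:product}
We have $A(v_t)=A(v)+\sum_it_i$ and $\vol(v_t)=\vol(v)/\prod_it_i$.
\end{Lem}

\begin{proof}
Write $v=a\cdot\ord_F$ with $F\subset Y$. Then $v_t$ is monomial on
$Y\times\bA^r$ with respect to $F\times\bA^r$ and the divisors $x_i=0$, with
weights $a,t_1,\dots,t_r$. This gives the first formula. For the second, we have
\[
\ell(\fa_k(v_t))=\sum_{t\cdot\alpha<k}\ell(\fa_{k-t\cdot\alpha}(v)).
\]
Since $\ell(\fa_\lambda(v))=\vol(v)\lambda^d/d!+o(\lambda^d)$, the sum equals
\[
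\frac{\vol(v)}{d!}\int_{\alpha\ge0,\ t\cdot\alpha\le k}(k-t\cdot\alpha)^d\,d\alpha
+o(k^n)=\frac{\vol(v)}{\prod_i t_i}\cdot\frac{k^n}{n!}+o(k^n).
\qedhere
\]
\end{proof}

\section{Degeneration along the section}\label{sec:lower}

Let the torus $T=\mathbb{G}_m^r$ act on $\bA^n$ by scaling $x_1,\dots,x_r$ and
fixing $y$. We first treat $T$-invariant ideals.

\begin{Lem}\label{Lem:invariant}
Let $I$ be a $T$-invariant primary ideal on $\bA^n$. Suppose that $I|_Z=\fb^m$
and $m\cdot\lct(I)\le c$. Then $e(I)\ge m^nE_\fb(c)$.
\end{Lem}

\begin{proof}
Take a $T$-equivariant log resolution of $I$. Since $T$ is connected, it
preserves each component of the exceptional divisor and of the pullback of $I$.
Hence $\lct(I)$ is computed by a $T$-invariant divisorial valuation $w$. Rescale
it so that $w(I)=m$. Then $A(w)\le c$, and $w$ is centered at the origin.

Let $v$ be the restriction of $w$ to $\mathbb{C}(y)$, and let $t_i=w(x_i)>0$. The
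valuation $v$ is centered at the origin of $Z$, and it is divisorial by
\cite[Lemma 4.1]{BHJ17}. Each ideal $\fa_\lambda(w)$ is $T$-invariant, so it is
spanned by elements of the form $g(y)x^\alpha$. It follows that $w=v_t$.

The part of $I$ of $T$-weight zero is $\fb^m$. So $\fb^m\subset I$, and
$v(\fb)\ge1$. By Lemma \ref{Lem:product},
\[
0<\sum_it_i\le c-A(v),\qquad\text{hence}\qquad
\prod_it_i\le\Big(\frac{c-A(v)}{r}\Big)^r .
\]
Using (\ref{eq:multvol}) and Lemma \ref{Lem:product} again, we get
\[
e(I)\ge m^n\vol(w)=\frac{m^n\vol(v)}{\prod_it_i}
\ge m^n\,\frac{r^r\vol(v)}{(c-A(v))^r}\ge m^nE_\fb(c).
\qedhere
\]
\end{proof}

A degeneration may increase the multiplicity, but it preserves the colength. For
that reason we degenerate the powers of $\fa$ and not $\fa$ itself.

\begin{Prop}\label{prop:lower}
Let $\fa$ be a primary ideal on $\bA^n$. Suppose that $\fa|_Z=\fb^k$ and
$k\cdot\lct(\fa)\le c$. Then $e(\fa)\ge k^nE_\fb(c)$.
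\end{Prop}

\begin{proof}
For a primary ideal $J$, let $\mathrm{in}_iJ$ be the ideal spanned by the terms
of lowest degree in $x_i$ of the elements of $J$. It is the flat limit of $J$
under the scaling of $x_i$. So it is primary, it has the same colength as $J$,
and $\lct(\mathrm{in}_iJ)\le\lct(J)$ by semicontinuity. It has the same
restriction as $J$ to $\{x_i=0\}$, hence to $Z$. It is homogeneous in $x_i$, and
it remains homogeneous in any $x_j$ in which $J$ was homogeneous.

Therefore $I_m:=\mathrm{in}_r\cdots\mathrm{in}_1(\fa^m)$ is a $T$-invariant
primary ideal with
\[
\ell(I_m)=\ell(\fa^m),\qquad I_m|_Z=\fb^{km},\qquad km\cdot\lct(I_m)\le c .
\]
By (\ref{eq:Lech}) and Lemma \ref{Lem:invariant},
\[
n!\,\ell(\fa^m)=n!\,\ell(I_m)\ge e(I_m)\ge (km)^nE_\fb(c).
\]
Divide by $m^n$ and let $m\to\infty$.
\end{proof}

\section{Extremal ideals and volumes near the threshold}\label{sec:sharp}

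Throughout this section $\fb$ is a primary ideal on $Z$, and $\fm_Z$ is the ideal
of the origin of $Z$.

\subsection{Construction of the ideals}
The valuation ideals of $v_t$ have the right threshold and multiplicity, but
their restrictions to $Z$ are in general larger than the powers of $\fb$. We
correct this near $Z$, at a cost that does not depend on $t$.

\begin{Prop}\label{prop:construction}
Let $v\in\cV(\fb)$, and let $s$ and $L$ be positive real numbers. There are
primary ideals $\fa_k$ $(k\ge1)$ on $\bA^n$ with the following properties.

$(\mathrm{i})$ $\fa_k|_Z=\fb^k$.

$(\mathrm{ii})$ $k\cdot\lct(\fa_k)\le A(v)+rs$.

$(\mathrm{iii})$ $\displaystyle\lim_{k\to\infty}\frac{e(\fa_k)}{k^n}\le
\frac{\vol(v)}{s^r}+L^re(\fb)$.

$(\mathrm{iv})$ If $L$ is an integer and $\fm_Z^L\subset\fb$, then $\fa_k$
restricts to $\fb^k$ on every graph.

\noindent
If $\fb$ and $v$ are monomial, then so are the $\fa_k$.
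\end{Prop}

\begin{proof}
Put $t=(s,\dots,s)$, and let $\fb^j$ denote the unit ideal for $j\le0$. Define
\[
\fd_k:=\bigoplus_{\alpha}\fb^{\lceil k-|\alpha|/L\rceil}\,x^\alpha,
\qquad
\fa_k:=\fa_k(v_t)\cap\fd_k ,
\]
where $|\alpha|=\sum\alpha_i$. The exponent of $\fb$ does not increase with
$\alpha$, and it is nonpositive for $|\alpha|\ge kL$. So $\fd_k$ is a primary
ideal. Since $\lceil a\rceil+\lceil b\rceil\ge\lceil a+b\rceil$, the $\fd_k$ form
a graded sequence, and so do the $\fa_k$. The last assertion of the proposition
is clear from the definition.

Since $v(\fb)\ge1$, we have $\fb^k\subset\fa_k\subset\fd_k$. As
$\fd_k|_Z=\fb^k$, this proves (i). Since $v_t(\fa_k)\ge k$, (ii) follows from
(\ref{eq:lct}) and Lemma \ref{Lem:product}.

The computation in the proof of Lemma \ref{Lem:product}, with the powers of $\fb$
in place of the ideals $\fa_\lambda(v)$, gives
\[
\lim_{k\to\infty}\frac{n!\,\ell(\fd_k)}{k^n}=L^re(\fb).
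\]
We also have $\ell(\fa_k)\le\ell(\fa_k(v_t))+\ell(\fd_k)$. So (iii) follows from
(\ref{eq:volmult}) and Lemma \ref{Lem:product}.

For (iv), note that on a graph the monomial $x^\alpha$ restricts to an element of
$\fm_Z^{|\alpha|}\subset\fb^{\lfloor|\alpha|/L\rfloor}$. Since
$\lceil k-|\alpha|/L\rceil+\lfloor|\alpha|/L\rfloor=k$, the restriction of
$\fd_k$ is contained in $\fb^k$. The restriction of $\fa_k$ contains $\fb^k$,
because $\fb^k\subset\fa_k$.
\end{proof}

\subsection{Valuations that nearly compute the threshold}
By (\ref{eq:lct}), every $v\in\cV(\fb)$ satisfies $A(v)\ge\lct(\fb)$. We show
that when equality nearly holds, the volume cannot be much smaller than for the
valuations where it holds exactly.

\begin{Prop}\label{prop:near}
We have
\[
\lim_{\varepsilon\downarrow0}\
\inf\{\vol(v)\mid v\in\cV(\fb),\ A(v)\le\lct(\fb)+\varepsilon\}
=\kappa(\fb)\,e(\fb).
\]
\end{Prop}

\begin{proof}
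The inequality $\le$ is clear. For the converse, write $b=\lct(\fb)$ and fix an
integer $m\ge1$. The proper ideals containing $\fb^m$ are parametrized by closed
subsets of finitely many Grassmannians of the finite dimensional algebra
$\mathbb{C}[y]/\fb^m$. Hence they have only finitely many log canonical
thresholds. Choose $0<\varepsilon\le1$ so that none of these thresholds lies in
the interval $(b/m,(b+\varepsilon)/m]$.

Let $v\in\cV(\fb)$ with $A(v)\le b+\varepsilon$, and put $\fc=\fa_m(v)$. Then
$\fb^m\subset\fc$ and $\lct(\fc)\le(b+\varepsilon)/m$. By the choice of
$\varepsilon$, we get $\lct(\fc)\le b/m$.

Let $v_0$ be a divisorial valuation computing $\lct(\fc)$, scaled so that
$v_0(\fc)=m$. Then $A(v_0)\le b$. From $\fb^m\subset\fc$ we get
$v_0\in\cV(\fb)$, and hence $A(v_0)=b$. So $\vol(v_0)\ge\kappa(\fb)e(\fb)$ by the
definition of $\kappa$. Lemma \ref{Lem:ELS} and (\ref{eq:multvol}) now give
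\[
\vol(v)\ge\frac{e(\fc)}{(m+b+2)^d}\ge\frac{m^d\vol(v_0)}{(m+b+2)^d}
\ge\Big(\frac{m}{m+b+2}\Big)^d\kappa(\fb)\,e(\fb).
\]
Since $m$ is arbitrary, the proposition follows.
\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Part (i), and the inequality $\le$ in part (ii), are contained in Proposition
\ref{prop:lower}. For the other inequality, take $v\in\cV(\fb)$ with $A(v)<c$.
Apply Proposition \ref{prop:construction} with $s=(c-A(v))/r$ and any $L>0$. The
ideals $\fa_k$ satisfy the conditions in (ii), so the infimum there is at most
\[
\frac{r^r\vol(v)}{(c-A(v))^r}+L^re(\fb).
\]
Let $L\to0$ and take the infimum over $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:limit}]
Write $b=\lct(\fb)$ and $b_i=k_i\cdot\lct(\fa_i)$. Proposition \ref{prop:lower}
gives $e(\fa_i)\ge k_i^nE_\fb(b_i)$. In particular $E_\fb(b_i)$ is finite, so
$b_i>b$. Since $\lct(\fb^{k_i})=b/k_i$ and $e(\fb^{k_i})=k_i^de(\fb)$, the $i$-th
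term in (\ref{eq:limit}) equals
\[
\Big(\frac{b_i-b}{r}\Big)^r\frac{e(\fa_i)}{k_i^n\,e(\fb)}
\ \ge\ \Big(\frac{b_i-b}{r}\Big)^r\frac{E_\fb(b_i)}{e(\fb)} .
\]
Every $v\in\cV(\fb)$ has $b_i-A(v)\le b_i-b$. So the right hand side is at least
\[
\frac{1}{e(\fb)}\inf\{\vol(v)\mid v\in\cV(\fb),\ A(v)<b_i\},
\]
and (\ref{eq:limit}) follows from Proposition \ref{prop:near}.

For the second assertion, fix an integer $L$ with $\fm_Z^L\subset\fb$. Let
$v\in\cV(\fb)$ with $A(v)=b$, let $s>0$, and take the ideals $\fa_k$ of
Proposition \ref{prop:construction}. They restrict to $\fb^k$ on every graph.
Hence $c_d(\fa_k)=b/k$ and $e_d(\fa_k)=k^de(\fb)$, while
$b\le k\cdot\lct(\fa_k)\le b+rs$. Therefore
\begin{equation}\label{eq:upper}
\limsup_{k\to\infty}\rho_d(\fa_k)
\le\frac{s^r}{e(\fb)}\Big(\frac{\vol(v)}{s^r}+L^re(\fb)\Big)
=\frac{\vol(v)}{e(\fb)}+(sL)^r .
\end{equation}
Now let $s\to0$ and $\vol(v)\to\kappa(\fb)e(\fb)$, and choose $k$ large at each
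step. The resulting sequence has $\limsup\rho_d\le\kappa(\fb)$. By
(\ref{eq:limit}), $\rho_d$ converges to $\kappa(\fb)$ along it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:negative}]
Apply (\ref{eq:upper}) to the monomial ideal $\fb_L$ and the monomial valuation
$v=\frac12\ord_0$ of Example \ref{ex:family}. Letting $s\to0$, we find monomial
ideals with $\rho_d<2^{d+1}/L$. Since $L$ is arbitrary, the infimum is $0$. For
$d=n-1$ we have $\rho_d=(c_n-c_{n-1})e_n/e_{n-1}$, which gives the last
assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:criterion}]
Let $v\in\cV(\fb)$ with $A(v)=\lct(\fb)$. Then $v(\fb)=1$, and
$\vol(v)\le e(\fb)$ by (\ref{eq:multvol}). So $\kappa(\fb)\le1$. We have
$\lct(\fa_k(v))\le A(v)/k$, so the inequality of \cite{dFEM04} gives
$e(\fa_k(v))\ge(dk/A(v))^d$. Hence $\vol(v)\ge(d/\lct(\fb))^d$, and
$\kappa(\fb)>0$.

Suppose that $\kappa(\fb)=1$. Then every such $v$ has $\vol(v)=e(\fb)$. For all
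$k\ge 1$ we have $\fb^k\subset\fa_k(v)$, and
\[
e(\fa_k(v))\ge k^d\vol(v)=e(\fb^k).
\]
The ideal $\fa_k(v)$ is integrally closed, so Rees's theorem gives
\begin{equation}\label{eq:closure}
\overline{\fb^k}=\fa_k(v)\qquad\text{for all }k\ge1 .
\end{equation}
The Rees valuations of $\fb$ form the unique minimal set of valuations that
determines the integral closures of all powers of $\fb$
\cite[Chapter 10]{SH06}. So $v$ is, up to scaling, the only Rees valuation of
$\fb$. As $v$ was arbitrary, no other divisorial valuation computes $\lct(\fb)$.

Conversely, suppose that $\fb$ has a single Rees valuation $v$, normalized by
$v(\fb)=1$. Then (\ref{eq:closure}) holds, so $\vol(v)=e(\fb)$ by
(\ref{eq:volmult}). If $v$ is the only divisorial valuation computing
$\lct(\fb)$, it follows that $\kappa(\fb)=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
Suppose that $\fb$ is diagonal, with exponents $p\le q$. Let $\fa$ have general
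plane section isomorphic to $\fb^k$. Then $e_1=kp$, $e_2=k^2pq$ and
\[
c_2=\frac{1}{kp}+\frac{1}{kq}=\frac{1}{e_1}+\frac{e_1}{e_2}.
\]
So (\ref{eq:ques}) is Fact \ref{fact:DP} for $\fa$.

Conversely, suppose that (\ref{eq:ques}) holds for all such $\fa$. By Theorem
\ref{Thm:limit} and Corollary \ref{cor:criterion}, $\kappa(\fb)=1$. Hence
(\ref{eq:closure}) holds for a divisorial valuation $v$ computing $\lct(\fb)$.
We use Kawakita's theorem \cite{Kaw17}: on a smooth surface germ, every divisor
computing the minimal log discrepancy of a log canonical pair is obtained by a
weighted blow-up. It applies to the pair $(\bA^2,\fb^{\lct(\fb)})$, whose minimal
log discrepancy at the origin is $0$. So $v$ is monomial in suitable local
coordinates, say with weights $w_1,w_2$.

By (\ref{eq:closure}), $\overline{\fb}$ is a monomial ideal in these coordinates,
with Newton polygon $\{\alpha\ge0\mid w_1\alpha_1+w_2\alpha_2\ge1\}$. The
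vertices of a Newton polygon are lattice points. Therefore $1/w_1$ and $1/w_2$
are integers, and $\fb$ is diagonal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Teissier}]
By Theorem \ref{Thm:negative} there is a primary ideal $\fa$ on $\bA^n$ with
$\rho_{n-1}(\fa)<\varepsilon$. Write $c_j$ and $e_j$ for its invariants. Let
$m>\max\{c_n,1\}$ be an integer, and let $f$ be a general linear combination of
generators of $\fa^m$. All invariants of $f$ below are taken at the origin.

By Bertini's theorem on a log resolution, $\lct(f)=c_n/m$. Likewise
$\lct(f|_{H_0})=c_{n-1}/m$ for a fixed hyperplane $H_0$ that is general for
$\fa$. For a hyperplane $H$ that is general for both $\fa$ and $f$,
semicontinuity gives $\lct(f|_H)\ge c_{n-1}/m$. The opposite inequality holds
because $f\in\fa^m$. These thresholds are less than $1$, so they coincide with
the minimal exponents. Thus
\begin{equation}\label{eq:drop}
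\widetilde\alpha(f)-\widetilde\alpha(f|_H)=\frac{c_n-c_{n-1}}{m}.
\end{equation}

Let $J$ be the Jacobian ideal of $f$ in the local ring of the origin. Clearly
$J\subset\fa^{m-1}$. We claim that $\fa^m\subset\overline{J}$. Let
$\pi\colon Y\to\bA^n$ be a log resolution of $\fa$ that is an isomorphism away
from the origin, and write $\fa^m\cO_Y=\cO_Y(-F)$. The divisor of $\pi^*f$ is
$F+D$, where $D$ is smooth and $F+D$ has simple normal crossing support.

Near a point of $\pi^{-1}(0)$, choose analytic coordinates in which $F$ is
defined by a monomial $z^a$ with $a_1>0$, and $\pi^*f$ is either $z^a$ or $z^au$,
where $u$ is a further coordinate. Let $\xi$ be the vector field
$z_1\partial/\partial z_1$ in the first case and $\partial/\partial u$ in the
second. Then $\xi(\pi^*f)$ is a nonzero constant multiple of $z^a$. It lies in
$J\cO_Y$ by the chain rule. So $\cO_Y(-F)\subset J\cO_Y$ near $\pi^{-1}(0)$,
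which proves the claim.

In particular $f$ has an isolated singularity. By Teissier \cite{Tei73},
$\mu^{(j)}=e_j(J)$. The two inclusions then give
\[
(m-1)^je_j\le\mu^{(j)}\le m^je_j .
\]
Together with (\ref{eq:drop}), this shows that
\[
\big(\widetilde\alpha(f)-\widetilde\alpha(f|_H)\big)
\Big(1+\frac{\mu^{(n)}}{\mu^{(n-1)}}\Big)
\longrightarrow (c_n-c_{n-1})\frac{e_n}{e_{n-1}}<\varepsilon
\]
as $m\to\infty$. Any sufficiently large $m$ gives the required $f$.
\end{proof}

\end{document}
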